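\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\title{Gorenstein structures on connected curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14M05. Secondary: 13D45; 13H10; 14H50; 14M10}
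\keywords{Multiple structure; set-theoretically Cohen-Macaulay; Gorenstein ring;
connectedness theorem; symbolic power; set-theoretic complete intersection.}

\begin{document}
\begin{abstract}
We prove a converse to Hartshorne's connectedness theorem, and use it to decide which
two-dimensional varieties support a Cohen-Macaulay scheme. In particular, every connected
curve in $\P^n$ is the support of an arithmetically Gorenstein curve in a larger
projective space.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the following question, considered by Singh and Walther
in~\cite{SW}: which varieties support a Cohen-Macaulay scheme? It is closely tied to the
classical problem of whether every connected curve $X\subset\P^n$ is a set-theoretic
complete intersection. Indeed, if $n-1$ forms cut out $X$, then they define a Gorenstein
scheme supported on the cone over $X$. A connected curve whose cone supported no
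Gorenstein scheme would therefore be a counterexample.

In this paper we answer the question in dimension $2$, the first dimension in which it has
content. The only obstruction is the one found by Hartshorne~\cite{Ha62}, who showed that
a local ring of depth at least $2$ has connected punctured spectrum. When this obstruction
vanishes, the variety even supports a Gorenstein scheme. In arbitrary dimension we
determine which varieties support a scheme satisfying Serre's condition $(S_2)$.

Most of the earlier work on the question produces obstructions in dimension at least $3$.
Singh and Walther showed that, in characteristic $0$, the cone over the product of an
elliptic curve and $\P^1$ is not set-theoretically Cohen-Macaulay. Further obstructions
come from cohomological dimension \cite{Var,DT}, from the Du Bois complex \cite{MSS}, and
from $p$-adic cohomology \cite{Bh}. In the positive direction one has the known
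set-theoretic complete intersections, such as the rational curves in characteristic $p$
of~\cite{Ha79}; see \cite{HP} for an account of that problem. Benedetti, Bolognese and
Varbaro~\cite{BBV} proved a combinatorial converse to Hartshorne's theorem: every connected
graph is the dual graph of some arithmetically Cohen-Macaulay curve. Here we prescribe the
curve itself, together with its embedding.

Schemes are of finite type over an algebraically closed field $\Bbbk$ of any
characteristic, and a curve is a scheme of pure dimension $1$. We will use the following
terms.

\begin{definition}\label{DefStructure}
A \emph{structure} on a reduced scheme $X$ is a scheme $Y$ with $Y_\red\cong X$.
A \emph{projective structure} on a reduced closed subscheme $X\subseteq\P^n$ is a closed
subscheme $Y\subseteq\P^N$ with $Y_\red=X$, where $N\geq n$ and $\P^n\subseteq\P^N$ is a
linear subspace.

We say that $X$ is \emph{locally connected in codimension one} if, for every point $x\in X$
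(closed or not) with $\dim\cO_{X,x}\geq2$, the completion of the strict henselization of
$\cO_{X,x}$ has connected punctured spectrum.
\end{definition}

Our main results are Theorems \ref{TheoremCurves} and \ref{TheoremS2}, which may be
summarized as follows.

\begin{thm}\label{TheoremMain}
\leavevmode
\begin{enumerate}
\item A reduced curve $X\subseteq\P^n$ has an arithmetically Gorenstein projective
structure if and only if it is connected.
\item A reduced equidimensional quasi-projective scheme has an $(S_2)$ structure if and
only if it is locally connected in codimension one. In dimension $2$ this is also
equivalent to having a Gorenstein structure.
\end{enumerate}
\end{thm}

There is a version for complete local rings, including those of mixed characteristic
(Theorem~\ref{TheoremLocal}).

The idea is to thicken first and pass to the $(S_2)$-ification afterwards. The
$(S_2)$-ification of a reduced ring contains new functions, so it changes the variety. But
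these functions do not extend to a high infinitesimal neighborhood, and so the
$(S_2)$-ification of that neighborhood is obtained by adjoining nilpotents alone. The
failure to extend is a form of classical results on formal functions and cohomological
dimension, due to Hironaka and Matsumura \cite{HM}, Hartshorne \cite{Ha68},
Ogus \cite{Og}, and Peskine and Szpiro \cite{PS}.

We stress that our structures usually need more variables than $X$ does. We do not prove
that one can take $N=n$ in Theorem~\ref{TheoremMain}(1), and we do not solve the
set-theoretic complete intersection problem. We do show that a complete intersection can be
reached at a different price: after acquiring a single cusp, every smooth connected curve
is the intersection of two surfaces in a weighted projective $3$-space
(Theorem~\ref{TheoremCusp}).

\begin{example}[Macaulay's quartic]\label{Macaulay}
The curve $(s^4:s^3t:st^3:t^4)$ in $\P^3$ is the standard test case for these questions.
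Write $x,y,z,w$ for the coordinates and put $q=xw-yz$. If $\operatorname{char}\Bbbk\neq2$,
then one new variable $u$ is enough to obtain an arithmetically Cohen-Macaulay structure.
It has degree $16$, and it is defined in $\P^4$ by
\begin{gather*}
y^3-x^2z,\qquad xu^2-yq,\qquad yu^2-y^2w+xz^2,\qquad zu^2-wq,\\
2wu^2-yw^2+z^3,\qquad q^2,\qquad qu^2,\qquad u^4 .
\end{gather*}
This is verified in Example~\ref{Macaulay2}.
\end{example}

\section{Gradings and Doublings}

Let $S=\Bbbk[x_0,\dots,x_n]$, let $I\subset S$ be the ideal of a nonempty reduced subscheme
$X\subseteq\P^n$, and set $R=S/I$. We call a finitely generated graded algebra $B$
\emph{positively graded} if $B_0=\Bbbk$ and $B_t=0$ for $t<0$. The rings that we construct
are seldom generated in degree $1$. This does no harm, because extracting roots of
nilpotent elements does not change the reduction.

\begin{prop}\label{roots}
Let $B$ be a positively graded algebra with $B_\red\cong R$ as graded algebras, and lift
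$S\to R$ to a graded map $S\to B$. Suppose that $B$ is generated as an $S$-module by $1$
and $s$ further homogeneous elements. Then $X$ has a projective structure in $\P^{n+s}$
defined by a standard graded ring $B'$ that is a finite free $B$-module. If $B$ is $(S_2)$,
Cohen-Macaulay, or Gorenstein, then so is $B'$.
\end{prop}

\begin{proof}
Call the further generators $z_1,\dots,z_s$. We may take their degrees $e_1,\dots,e_s$ to
be positive. Since $S\to B_\red$ is surjective, we may subtract elements of $S$ and assume
that the $z_i$ are nilpotent. Set
$$
B'=B[w_1,\dots,w_s]\big/\big(w_1^{e_1}-z_1,\dots,w_s^{e_s}-z_s\big),\qquad \deg w_i=1.
$$
This ring is generated by the $x_j$ and the $w_i$. The nilradical of $B$ and the $w_i$
generate a nilpotent ideal of $B'$ with quotient $R$. Thus $B'=S[w_1,\dots,w_s]/J$, where
$\sqrt J=I+(w_1,\dots,w_s)$.

The relations are monic, so $B'$ is finite and free over $B$. The fibers of $B\to B'$ are
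Artinian complete intersections, so each of the three properties ascends from $B$ to $B'$;
see \cite[\S23]{Mat}.
\end{proof}

The passage from Cohen-Macaulay to Gorenstein is also standard.

\begin{lemma}\label{doubling}
If $B$ is a Cohen-Macaulay ring with canonical module $\omega_B$, then the trivial extension
$B\ltimes\omega_B$ is Gorenstein and has the same reduction as $B$. If $B$ is positively
graded, then so is $B\ltimes\omega_B(-c)$ for $c\gg0$.
\end{lemma}

\begin{proof}
The Gorenstein property is proved in \cite{Re}; see also \cite[Theorem 3.3.6]{BH}. The
ideal $\omega_B$ has square zero. In the graded case it is finitely generated, so a large
shift places it in positive degrees.
\end{proof}

\section{Connected curves}

Let $X_m\subseteq\P^n$ be the scheme defined by the symbolic power $I^{(m)}$. Recall that
the Hasse derivatives $D^\alpha f$ of an element $f$ of a localization $S_g$ are defined by
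the Taylor expansion $f(x+\xi)=\sum_\alpha D^\alpha f(x)\,\xi^\alpha$. The Zariski--Nagata
theorem, valid for radical ideals over a perfect field (see \cite[\S2.1]{DDGHN}), says that
\begin{equation}\label{ZN}
f\in I^{(m)}S_g\quad\Longleftrightarrow\quad D^\alpha f\in IS_g\ \text{ for all }|\alpha|<m.
\end{equation}

The next result is an effective form of the fact that sections of $\cO(t)$ on the formal
neighborhood of $X$ are polynomials (cf.\ \cite{HM,Ha68}).

\begin{prop}\label{sections}
Suppose that $X$ is reduced, connected, and of positive dimension, and let $m\geq1$.
\begin{enumerate}
\item $H^0(\cO_{X_m}(t))=0$ for $t<0$, and $H^0(\cO_{X_m})=\Bbbk$.
\item For $0\leq t<m$, the image of $H^0(\cO_{X_m}(t))\to H^0(\cO_X(t))$ is $R_t$.
\end{enumerate}
\end{prop}

\begin{proof}
A section $\sigma\in H^0(\cO_{X_m}(t))$ is represented by elements $f_i\in S_{x_i}$ of
degree $t$ such that $f_i-f_j\in I^{(m)}S_{x_ix_j}$. By \eqref{ZN}, for each $\alpha$ with
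$|\alpha|<m$ the elements $D^\alpha f_i$ glue to a section
$$
\sigma_\alpha\in H^0\big(\cO_X(t-|\alpha|)\big),
$$
and $\sigma=0$ if all the $\sigma_\alpha$ vanish. The hypotheses on $X$ imply that
$\sigma_\alpha$ is zero when $|\alpha|>t$ and constant when $|\alpha|=t$.

\noindent(1) If $t<0$ then every $\sigma_\alpha$ vanishes. If $t=0$, the same is true after
we subtract the constant $\sigma_0$ from $\sigma$.

\noindent(2) Comparing the coefficients of $\lambda^t$ in
$f_i(x+\lambda x)=(1+\lambda)^tf_i(x)$, we obtain Euler's formula
$f_i=\sum_{|\alpha|=t}x^\alpha D^\alpha f_i$. Since $t<m$ it follows that
$$
\sigma|_X=\sum_{|\alpha|=t}\sigma_\alpha\,x^\alpha ,
$$
a form with constant coefficients. Thus the image is contained in $R_t$, and the opposite
inclusion is clear.
\end{proof}

\begin{thm}\label{TheoremCurves}
Let $X\subseteq\P^n$ be a reduced curve of degree $d$. The following conditions are
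equivalent:
\begin{enumerate}
\item $X$ is connected.
\item $X$ has an arithmetically Cohen-Macaulay projective structure.
\item $X$ has an arithmetically Gorenstein projective structure.
\end{enumerate}
If they hold, and if $m\geq1$ is such that $H^1(\cI_X(t))=0$ for all $t\geq m$, then the
structure in $(3)$ can be found in $\P^N$ with
$$
N< n+2d\binom{m+n-2}{n-1}.
$$
\end{thm}

\begin{proof}
{\bf 1) $\Rightarrow$ 3)} With $m$ as in the statement, consider the ring
$$
B=\bigoplus_{t\in\Z}H^0(\cO_{X_m}(t)).
$$
It is positively graded by Proposition~\ref{sections}(1), and it agrees with $S/I^{(m)}$ in
large degrees, so it is a finite $S$-module of dimension $2$. As it is the full module of
sections of a sheaf, we have $H^0_{S_+}(B)=H^1_{S_+}(B)=0$. Thus $B$ is Cohen-Macaulay.

We claim that the restriction map
$$
\rho:B\to\bigoplus_{t\in\Z}H^0(\cO_X(t))
$$
has image $R$. The image certainly contains $R$. In degrees $t<m$ it equals $R_t$ by
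Proposition~\ref{sections}, while in degrees $t\geq m$ the target itself is $R_t$. The
kernel of $\rho$ consists of sections of the nilpotent ideal sheaf of $X$ in $X_m$, so it is
nilpotent. Therefore $B_\red=R$.

By Lemma~\ref{doubling}, the ring $G=B\ltimes\omega_B(-c)$ is positively graded and
Gorenstein for $c\gg0$, and $G_\red=R$. Proposition~\ref{roots} applied to $G$ gives the
required structure.

To bound $N$, choose two general linear forms $\ell_1,\ell_2$. Both $B$ and $\omega_B$ are
free over $\Bbbk[\ell_1,\ell_2]$ of rank $\deg X_m=d\binom{m+n-2}{n-1}$. Hence we may take
$s=2\deg X_m-1$ in Proposition~\ref{roots}.

{\bf 3) $\Rightarrow$ 2)} Gorenstein rings are Cohen-Macaulay.

{\bf 2) $\Rightarrow$ 1)} An arithmetically Cohen-Macaulay curve $Y$ has
$H^0(\cO_Y)=\Bbbk$, so it is connected.
\end{proof}

When $X$ is irreducible one may take $m=d$, by the regularity bound of Gruson, Lazarsfeld
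and Peskine \cite{GLP}. Thus an integral space curve of degree $d$ has an arithmetically
Gorenstein structure in $\P^N$ with $N\leq d^3+d^2+2$.

\section{Serre's condition}

We now turn to higher dimensions, where the points at which $(S_2)$ fails need not be
isolated. We will use three known results.

The first is the existence of the $(S_2)$-ification \cite[\S2]{HH94}. Let $A$ be an
equidimensional quotient of a regular ring, without embedded primes. The elements of the
total quotient ring of $A$ that lie in $A_P$ for every prime $P$ of height at most $1$ form
a finite $A$-algebra that is $(S_2)$ as an $A$-module. Its formation commutes with
localization.

The second is that the symbolic powers of a radical ideal in an excellent regular ring are
cofinal with its ordinary powers; see \cite{ELS,HH02,MS} for much more precise statements.

The third is the Second Vanishing Theorem. Let $T$ be a regular local ring of dimension $h$
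containing a field, and let $I$ be an ideal with $\dim T/I\geq2$. If the completion of the
strict henselization of $T/I$ has connected punctured spectrum, then $H^{h-1}_I(T)=0$. This
is due to Ogus \cite{Og} and to Peskine and Szpiro \cite{PS}; see
\cite[Theorem 2.9]{HL} for a proof in all characteristics. Zhang \cite{Zh} proved the same
statement when $T$ is a complete unramified regular local ring of mixed characteristic with
separably closed residue field.

\begin{lemma}\label{prozero}
Let $(T,\mm)$ be an excellent regular local ring of dimension $h$, and let $I$ be a radical
ideal with $H^{h-1}_I(T)=0$. For every $r\geq1$ there is an $r'\geq r$ such that the map
$H^1_\mm(T/I^{(r')})\to H^1_\mm(T/I^{(r)})$ is zero.
\end{lemma}

\begin{proof}
By cofinality,
$$
\varinjlim_r\ \Ext_T^{h-1}(T/I^{(r)},T)=H^{h-1}_I(T)=0 .
$$
Each term is finitely generated, so it maps to zero in some later term. Local duality gives
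the assertion.
\end{proof}

\begin{thm}\label{TheoremS2}
Let $X$ be a reduced equidimensional quasi-projective scheme. The following conditions are
equivalent:
\begin{enumerate}
\item $X$ is locally connected in codimension one.
\item $X$ has an $(S_2)$ structure.
\end{enumerate}
If $\dim X=2$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $X$ has a Gorenstein structure.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf 2) $\Rightarrow$ 1)} This is Hartshorne's theorem. If $Y$ is an $(S_2)$ structure and
$\dim\cO_{X,x}\geq2$, then $\cO_{Y,x}$ has depth at least $2$. So does the completion of its
strict henselization, whose punctured spectrum is therefore connected \cite{Ha62}. The
corresponding ring for $X$ is a quotient of this one by a nilpotent ideal.

{\bf 1) $\Rightarrow$ 2)} Embed $X$ as a closed subscheme of a smooth variety $M$, with
ideal sheaf $\cI$. Let $\cA_m=\cO_M/\cI^{(m)}$, let $\cB_m$ be its $(S_2)$-ification, and set
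$$
\cQ_m=\cB_m/\cA_m .
$$
This is a coherent sheaf on $M$ whose support has codimension at least $2$ in $X$. All the
$\cA_m$ have the same associated points, so for $m\geq r$ the surjection $\cA_m\to\cA_r$
extends to the total quotient rings. It induces compatible maps $\cB_m\to\cB_r$ and
$\cQ_m\to\cQ_r$. We claim that
\begin{equation}\label{claim}
\text{for every $r$, the map $\cQ_m\to\cQ_r$ is zero for $m\gg0$.}
\end{equation}

For fixed $r$, the supports of the images of these maps form a descending chain of closed
sets. Let $Z_r$ be its stable value. Suppose that the $Z_r$ are not all empty. Choose a
point $x\in\bigcup_rZ_r$ for which $\dim\cO_{X,x}$ is as small as possible, and fix $r$ with
$x\in Z_r$. Note that $\dim\cO_{X,x}\geq2$. Let $\mm$ be the maximal ideal of $\cO_{M,x}$.

For every $j$ the module $\cB_{j,x}$ has depth at least $2$, so there is a natural
isomorphism
$$
H^0_\mm(\cQ_{j,x})\cong H^1_\mm(\cA_{j,x}).
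$$
By hypothesis the Second Vanishing Theorem applies at $x$. Hence Lemma~\ref{prozero}
provides an $r'\geq r$ such that $H^0_\mm(\cQ_{r',x})$ maps to zero in $\cQ_{r,x}$.

By the choice of $x$, no proper generization of $x$ lies in $Z_{r'}$. Thus for $m\gg0$ the
image of $\cQ_{m,x}\to\cQ_{r',x}$ has finite length, that is, it is contained in
$H^0_\mm(\cQ_{r',x})$. The composition
$$
\cQ_{m,x}\to\cQ_{r',x}\to\cQ_{r,x}
$$
is then zero. This contradicts $x\in Z_r$, and proves \eqref{claim}.

Taking $r=1$ in \eqref{claim}, we find an $m$ such that $\cB_m\to\cB_1$ has image
$\cA_1=\cO_X$. The kernel is nilpotent, because this is so for the map of total quotient
rings. Thus $Y=\Spec_M\cB_m$ is a structure on $X$. Its local rings are the stalks of
$\cB_m$, so it is $(S_2)$.

{\bf 2) $\Leftrightarrow$ 3)} In dimension $2$ an $(S_2)$ structure $Y$ is Cohen-Macaulay,
and $\Spec_Y(\cO_Y\ltimes\omega_Y)$ is a Gorenstein structure by Lemma~\ref{doubling}. The
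converse is clear.
\end{proof}

\begin{cor}\label{CorollaryGraded}
A reduced equidimensional subscheme $X\subseteq\P^n$ of positive dimension has a projective
structure whose homogeneous coordinate ring is $(S_2)$ if and only if the affine cone over
$X$ is locally connected in codimension one.
\end{cor}

\begin{proof}
The condition is necessary by Theorem~\ref{TheoremS2}. Conversely, apply the proof of that
theorem to the cone, with $M=\A^{n+1}$. For $m\gg0$ the $(S_2)$-ification $B$ of
$S/I^{(m)}$ is a graded ring with $B_\red=R$. By Proposition~\ref{roots} it suffices to see
that $B$ is positively graded.

An element $\sigma\in B_t$ is a function on the thickened cone, defined away from a closed
set of codimension at least $2$. As in Proposition~\ref{sections}, it is determined by its
derivatives $\sigma_\alpha$ with $|\alpha|<m$. These are functions of degree $t-|\alpha|$
on the reduced cone, defined on the same open set. They therefore belong to the
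normalization of $R$, which has no elements of negative degree. Thus $B_t=0$ for $t<0$, and
$B_0$ injects into $R_0=\Bbbk$.
\end{proof}

For local rings of dimension $2$ no ground field is needed.

\begin{thm}\label{TheoremLocal}
Let $A$ be a reduced complete Noetherian local ring of pure dimension $2$ with separably
closed residue field. Then $A$ is the reduction of a Gorenstein local ring if and only if
its punctured spectrum is connected.
\end{thm}

\begin{proof}
The condition is necessary by \cite{Ha62}. For the converse, use Cohen's structure theorem
to write $A=T/I$, where $(T,\mm)$ is a power series ring over a field or over a Cohen ring.
Let $B_m$ be the $(S_2)$-ification of $A_m=T/I^{(m)}$. It is Cohen-Macaulay, and $B_m/A_m$
has finite length, so $B_m/A_m\cong H^1_\mm(A_m)$. By the Second Vanishing Theorem and
Lemma~\ref{prozero}, the map $B_m\to B_1$ has image $A$ for some $m$. Its kernel is
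nilpotent, so $B_m$ is a complete local ring with reduction $A$. Now apply
Lemma~\ref{doubling}.
\end{proof}

\section{Complete intersections with one cusp}

The structures above have large multiplicity and codimension. If we allow the curve to
change by a homeomorphism, and the variables to have weights, then multiplicity $2$ and
codimension $2$ are enough.

Smooth curves in $\A^3$ are set-theoretic complete intersections by the theorem of Ferrand
and Szpiro \cite{Sz}; the point of the following result is to control the equations at
infinity. We start from a plane projection, as Cowsik and Nori do in \cite{CN}, and we use
the two equations that Valla \cite{Val} attaches to a $2\times3$ matrix with a symmetric
block.

\begin{thm}\label{TheoremCusp}
Let $X$ be a smooth connected projective curve and let $P\in X$. For suitable $a,b$ there
is an injective morphism $X\to\P(1,1,a,b)$, which is an embedding on $X\setminus\{P\}$,
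whose image is set-theoretically the intersection of two surfaces.
\end{thm}

\begin{proof}
Put $U=X\setminus\{P\}$. Choose $y\in\cO(U)$ with a pole at $P$ of order $D\geq3$ not
divisible by the characteristic. Then $y:U\to\A^1$ is finite and separable of degree $D$.
Let $z$ be a general element of $H^0(\cO_X(\ell P))$, with $\ell\gg0$. We may assume that:
\begin{itemize}
\item[$(i)$] $z$ is injective on the fiber $y=0$ and on each ramified fiber, and $dz$ does
not vanish at the ramification points of $y$;
\item[$(ii)$] each fiber of $y$ contains at most one pair of points on which $z$ agrees.
\end{itemize}
Indeed, by Riemann--Roch every fiber imposes independent conditions on $z$. So $(i)$
consists of finitely many nonempty open conditions, while $(ii)$ fails in codimension $2$
for each fiber, and the fibers form a one-parameter family.

Let $h\in\Bbbk[y][Z]$ be the characteristic polynomial of $z$ on the free $\Bbbk[y]$-module
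$\cO(U)$. By generality $z$ is injective on some unramified fiber, so $h$ has nonzero
discriminant. Hence the pairs in $(ii)$ lie over finitely many values $c_j$ of $y$, and by
$(i)$ the map $y$ is \'etale over these values. Over $\Bbbk[[y-c_j]]$ we can write
$$
h=\prod_{i=1}^D(Z-\varphi_{ij}),
$$
where $\varphi_{ij}$ is the expansion of $z$ at the $i$-th point $P_{ij}$ of the fiber. We
number the points so that $z(P_{1j})=z(P_{2j})$. Let $e_j$ be the order of
$\varphi_{1j}-\varphi_{2j}$, and set $\Delta=\prod_j(y-c_j)^{e_j}$.

Choose $a_1,a_2\in\Bbbk[y]$ with $a_i\equiv\varphi_{ij}$ modulo $(y-c_j)^{2e_j}$ for all
$j$. Then $a_1-a_2=\beta\Delta$, where $\beta\in\Bbbk[y]$ and $\beta(c_j)\neq0$. Put
$u=Z-a_1$. Since $u(u+\beta\Delta)=(Z-a_1)(Z-a_2)$ divides $h$ modulo $\Delta^2$, division
with remainder gives
$$
h=u(u+\beta\Delta)\,p+\Delta^2\gamma_0 .
$$
Here $p,\gamma_0\in\Bbbk[y,Z]$, the polynomial $p$ is monic of degree $D-2$ in $Z$, and
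$\deg_Z\gamma_0\leq1$. Moreover $p\equiv\prod_{i\geq3}(Z-\varphi_{ij})$ modulo
$(y-c_j)^{2e_j}$.

Consider the rational function $w=u(y,z)\,p(y,z)/\Delta(y)$ on $U$. At $P_{ij}$ with
$i\neq2$ the numerator is divisible by $\Delta^2$, so $w$ vanishes there. At $P_{2j}$ we
have $u\equiv-\beta\Delta$ modulo $\Delta^2$, so $w$ takes the nonzero value $-\beta p$.
Thus $w\in\cO(U)$, and $w$ separates $P_{1j}$ from $P_{2j}$. The map $(y,z,w):U\to\A^3$ is
finite, injective and unramified, hence a closed embedding.

In the coordinate ring $\Bbbk[y,Z,W]$ of $\A^3$ set $\gamma=\beta W+\gamma_0$, and
$$
F=W^2+p\gamma,\qquad G=u^2p-2u\Delta W-\Delta^2\gamma .
$$
We claim that $V(F,G)=U$. With $E_1=up-\Delta W$ and $E_2=uW+\Delta\gamma$, one checks the
identities
\begin{gather}
h=(u+\beta\Delta)E_1+\Delta E_2,\qquad \Delta F=pE_2-WE_1,\qquad G=uE_1-\Delta E_2,
\label{id1}\\
E_1^2=\Delta^2F+pG,\qquad E_2^2=u^2F-\gamma G.\label{id2}
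\end{gather}
Since $h$ and $E_1$ vanish on $U$, so do $E_2$, $F$ and $G$, by \eqref{id1}. Conversely, at
a point of $V(F,G)$ we have $E_1=E_2=0$ by \eqref{id2}, and hence $h=0$. If $\Delta\neq0$
there, then $Z$ is a value of $z$ on the fiber and $W=up/\Delta$, so the point lies on $U$.
Suppose instead that $y=c_j$. If $u\neq0$ then $p=W=0$, and the point is one of the $P_{ij}$
with $i\geq3$. If $u=0$, then $F$ is a monic quadratic in $W$, and its two roots are
accounted for by $P_{1j}$ and $P_{2j}$. This proves the claim.

Finally, give the variables the weights
$$
\deg y=1,\qquad\deg Z=a=2r,\qquad\deg W=b=(2D-3)r .
$$
As a polynomial with coefficients in $\Bbbk[y]$, the difference $F-W^2$ involves only the
monomials $Z^iW$ with $i\leq D-2$ and $Z^i$ with $i\leq D-1$. Since $D\geq3$, these have
weight at most $2b-r$. Likewise $G-Z^D$ involves only $ZW$, $W$, and $Z^i$ with $i\leq D-1$,
which have weight at most $Da-r$. The coefficients do not depend on $r$. So for $r\gg0$ the
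leading forms of $F$ and $G$ are $W^2$ and $Z^D$.

Homogenize $F$ and $G$ with a variable $x$ of weight $1$. The resulting surfaces in
$\P(1,1,a,b)$ meet in $U$ and in the single point $x=Z=W=0$. The embedding of $U$ extends to
a morphism on $X$, and this morphism sends $P$ to that point because $y$ has a pole at $P$.
\end{proof}

The leading forms show that $\Bbbk[y,Z,W]/(F,G)$ is free of rank $2D$ over $\Bbbk[y]$. Thus
the two surfaces meet in a double structure on the image of $X$.

\section{Examples}

We close with an explicit structure, two consequences, and an example showing where the
results stop.

\begin{example}[Example~\ref{Macaulay} continued]\label{Macaulay2}
Let $B$ be the subalgebra of $\Bbbk(s,t)[\epsilon]/(\epsilon^2)$ generated by
$$
x=s^4,\quad y=s^3t,\quad z=st^3,\quad w=t^4+s^{-3}\epsilon,\quad v=t\epsilon ,
$$
graded so that $x,y,z,w$ have degree $1$ and $v$ has degree $2$. Setting $\epsilon=0$ maps
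$B$ onto the coordinate ring $R$ of the quartic. The four generators of the ideal of the
quartic take the values
$$
q=s\epsilon,\qquad y^3-x^2z=0,\qquad y^2w-xz^2=s^3t^2\epsilon,\qquad yw^2-z^3=2t^5\epsilon .
$$
So the eight equations of Example~\ref{Macaulay}, with $v$ in place of $u^2$, hold in $B$.
The kernel of $B\to R$ is a torsion-free $R$-module of rank $1$. Hence $B$ has rank $8$ over
$\Bbbk[x,w]$.

Let $B_1$ be the quotient of $\Bbbk[x,y,z,w,v]$ by these eight equations. Modulo $x$ and
$w$ they include $y^3$, $y^2z$, $yv$, $zv$, $z^3$ and $v^2$. Thus $B_1$ is generated over
$\Bbbk[x,w]$ by the eight elements
$$
1,\ y,\ z,\ y^2,\ yz,\ z^2,\ v,\ yz^2 .
$$
Since $B_1$ maps onto $B$, which has rank $8$, we conclude that $B_1=B$ is free over
$\Bbbk[x,w]$. So $B$ is Cohen-Macaulay, and $B[u]/(u^2-v)$ is the Cohen-Macaulay ring of
multiplicity $16$ described in the introduction.
\end{example}

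\begin{example}[Dual graphs]
Benedetti and Varbaro \cite{BV} show that the dual graph of a reduced arithmetically
Gorenstein subspace arrangement is $r$-connected, where $r$ is the regularity of its
coordinate ring. On the other hand, every connected graph is the dual graph of a reduced
projective curve \cite{BBV}. By Theorem~\ref{TheoremCurves}, every connected graph is
therefore the dual graph of an arithmetically Gorenstein curve, in general non-reduced.
\end{example}

\begin{example}[Unibranch varieties]
Suppose that the normalization map of a quasi-projective variety $X$ is bijective. Then $X$
is geometrically unibranch, and since it is excellent, the complete local rings in
Definition~\ref{DefStructure} have irreducible spectra. By Theorem~\ref{TheoremS2}, $X$ has
an $(S_2)$ structure, however small the depth of its local rings may be. For instance, by
Corollary~\ref{CorollaryGraded} every smooth connected subvariety of $\P^n$ of positive
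dimension, linearly normal or not, has a projective structure whose coordinate ring is
$(S_2)$.
\end{example}

\begin{example}[Dimension three]
Let $E$ be a complex elliptic curve, and let $I\subset S$ be the ideal of a Segre embedding
of $E\times\P^1$. The cone is a normal threefold, so it is locally connected in codimension
one. However, $I$ has cohomological dimension $\dim S-2$; see \cite{SW}. The difference
between the dimension of the ring and the cohomological dimension does not change when we
add new variables to both $S$ and $I$. In characteristic $0$, a graded ideal whose quotient
has depth at least $3$ has cohomological dimension at most the number of variables
minus~$3$, by \cite{Var}. Hence $E\times\P^1$ has no arithmetically Cohen-Macaulay
projective structure in any $\P^N$, and $(S_2)$ cannot be replaced by $(S_3)$ in
Corollary~\ref{CorollaryGraded}.
\end{example}

\end{document}
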